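\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\def\EE{\mathbb{E}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\splito{\rightleftarrows}

\theoremstyle{plain}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{exm}[subsection]{Example}
\newtheorem{exms}[subsection]{Examples}

\begin{document}

\title[Necessary and sufficient conditions for the $3\times 3$ lemma]{Necessary and sufficient conditions for the $3\times 3$ lemma in the $\Sigma$-protomodular setting. Applications to unitary magmas and quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $3\times 3$ lemma holds for the $\Sigma$-special extensions of a pointed regular $\Sigma$-protomodular category. For a point-congruous class $\Sigma$, the lower lemma is equivalent to right cancellation for these extensions, and the middle lemma to their closure under composition. We also characterize the full lemma without point-congruousness. The lower lemma fails for special Schreier extensions of unitary magmas, and holds under the right Bol identity. The denormalized lemma in a regular $\Sigma$-Mal'tsev category is shown to need a single $\Sigma$-special morphism.
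\end{abstract}

\maketitle

\section{Introduction}

The $3\times 3$ lemma concerns a commutative diagram
\begin{equation}\label{nine}
\vcenter{\xymatrix@=22pt{
K[\phi] \ar[r] \ar[d] & K[f] \ar[r]^{K(x)} \ar[d]^{k_f} & K[f'] \ar[d]^{k_{f'}}\\
A \ar[r]^{k} \ar@{->>}[d]_{\phi} & X \ar[r]^{x} \ar@{->>}[d]^{f} & X' \ar@{->>}[d]^{f'}\\
U \ar[r]_{u} & Y \ar[r]_{y} & Y'}}
\end{equation}
with exact columns and $xk=0$. It says that, when two rows are exact, so is the third. One speaks of the \emph{upper}, \emph{middle} or \emph{lower} lemma according to the row in the conclusion. The lemma holds in pointed regular protomodular categories \cite{B3x3}, and the upper and lower lemmas are equivalent in normal categories \cite{ZJ}. A denormalized form, in which kernel pairs replace kernels, holds in regular Mal'tsev categories \cite{Bden} and in regular Goursat categories \cite{Lack}.

For monoids, the lemma holds after restriction to the special Schreier extensions \cite{MMS}. Bourn and Montoli \cite{BM} studied this restriction in a pointed regular category which is protomodular relatively to a class $\Sigma$ of points. Call \emph{$\Sigma$-extension} a $\Sigma$-special regular epimorphism, and read ``exact'' as ``given by a $\Sigma$-extension and its kernel''. They proved the upper lemma when $\Sigma$ is point-congruous. Their main result \cite[Theorem 6.7]{BM} is the lower lemma when $\Sigma$ is point-congruous, $2$-regular and equi-consistent. Montoli, Rodelo and Van der Linden \cite{MRV} later obtained equi-consistency for intrinsic Schreier points, under an associativity assumption.

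Our aim is to replace these sufficient conditions by necessary and sufficient ones. For composable morphisms $f$ and $g$, consider the following properties of $\Sigma$:
\begin{itemize}
\item[(C)] if $f$ and $g$ are $\Sigma$-extensions, so is $gf$;
\item[(R)] if $f$ and $gf$ are $\Sigma$-extensions, so is $g$;
\item[(K)] if $g$, $gf$ and the restriction $K[gf]\to K[g]$ of $f$ are $\Sigma$-extensions, so is $f$.
\end{itemize}
Suppose first that $\Sigma$ is point-congruous, which is part of the definition of $S$-protomodularity in \cite{BMMS}. We show that the third row is then always exact in the ordinary sense, that \emph{the lower lemma is equivalent to} (R), and that \emph{the middle lemma is equivalent to} (C) (Theorem \ref{main}). For any pullback stable class of strong points containing the isomorphisms, \emph{the three lemmas hold together if and only if} (K), (C) \emph{and} (R) \emph{hold} (Theorem \ref{general}). Conditions of this kind are among the axioms of T.~Janelidze's relative homological categories \cite{TJ}, and their joint sufficiency is a variant of the relative $3\times 3$ lemma of that setting. The new points are their necessity, and the characterization of the middle and lower lemmas separately.

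One could hope that the lower lemma holds without any such condition, at least for the Schreier points of a J\'onsson-Tarski variety. It does not: it fails for unitary magmas (Example \ref{magma}). In fact none of the three hypotheses of \cite[Theorem 6.7]{BM} can simply be deleted. On the other hand, there is a J\'onsson-Tarski variety in which the three lemmas hold and equi-consistency fails (Example \ref{notequi}), so that our theorem is strictly stronger. For classes which are not point-congruous we do not characterize the lower lemma on its own; Example \ref{cmon} shows that (R) is then not sufficient.

Section \ref{s2} collects the definitions and the results that we quote. In Section \ref{s3} we study regular pushouts and compare (R) with the hypotheses of \cite{BM}. In Section \ref{s4} we prove the denormalized lemma when one of the two maps $f$, $x$ is $\Sigma$-special, whereas \cite[Theorem 4.6]{BM} asks for both. Section \ref{s5} contains the main theorems, which Section \ref{s6} applies to J\'onsson-Tarski varieties. Section \ref{s7} gives the remaining counterexamples. Numbered references to \cite{BM} follow its arXiv version.

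\section{$\Sigma$-special morphisms}\label{s2}

\subsection{Classes of points}

All categories are finitely complete. A \emph{point} is a pair $(f,s)$ with $fs=1$, and $Pt\EE$ is the category of points of $\EE$. The letter $\Sigma$ always denotes a pullback stable class of points. A reflexive relation $R$ is a \emph{$\Sigma$-relation} when $(d_0^R,s_0^R)\in\Sigma$. A morphism $f$ is \emph{$\Sigma$-special} when its kernel pair $R[f]$ is a $\Sigma$-relation, that is, when $(d_0^f,s_0^f)\in\Sigma$. Such morphisms are stable under pullback. If one of them has a section $s$, then $(f,s)$ is in $\Sigma$, being the pullback of $(d_0^f,s_0^f)$ along $s$.

The class $\Sigma$ is \emph{point-congruous} when it is closed under finite limits in $Pt\EE$. It then contains the isomorphisms, and the $\Sigma$-special morphisms are closed under finite limits in the category of arrows.

Given a commutative square
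\begin{equation}\label{square}
\vcenter{\xymatrix@=22pt{X \ar[r]^{x} \ar[d]_{f} & X' \ar[d]^{f'}\\ Y \ar[r]_{y} & Y',}}
\end{equation}
we write $P=Y\times_{Y'}X'$, with projections $\bar f\colon P\to Y$ and $\bar y\colon P\to X'$, and we write $\psi=(f,x)\colon X\to P$. The square induces morphisms $R(x)\colon R[f]\to R[f']$ and $R(f)\colon R[x]\to R[y]$. In a pointed category it also induces $K(x)\colon K[f]\to K[f']$ and $K(f)\colon K[x]\to K[y]$. These last two are the pullbacks of $\psi$ along the kernels of $\bar f$ and $\bar y$, and both have kernel $K[f]\cap K[x]$. In a regular category, a square of regular epimorphisms is a \emph{regular pushout} when $\psi$ is a regular epimorphism.

\begin{lma}\label{limits}
Let $\Sigma$ be point-congruous.
\begin{enumerate}
\item If $g$ and $gf$ are $\Sigma$-special, so is $f$.
\item If \eqref{square} is a pullback and $f$ and $x$ are $\Sigma$-special, so is $yf$.
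\end{enumerate}
\end{lma}

\proof
(1) is known, see \cite[Theorem 2.6]{BM}: the point $R[f]$ is the pullback in $Pt\EE$ of $R[gf]\to R[g]$ along the inclusion of the discrete relation in $R[g]$.

(2) Write the elements of $X$ as pairs $(b,c)\in Y\times_{Y'}X'$. Send an element $((b,c),(b',c'))$ of $R[yf]$ to the two elements $((b,c),(b',c))$ of $R[x]$ and $((b,c),(b,c'))$ of $R[f]$. This exhibits the point $R[yf]\splito X$ as the pullback of the points $R[x]\splito X$ and $R[f]\splito X$ over $(1_X,1_X)$.
\endproof

\subsection{$\Sigma$-Mal'tsev and $\Sigma$-protomodular categories}

The category $\EE$ is \emph{$\Sigma$-Mal'tsev} when, in the pullback of a point in $\Sigma$ along a split epimorphism, the two induced sections are jointly extremally epimorphic. It is \emph{$\Sigma$-protomodular} when every point $(f,s)\colon X\splito Y$ in $\Sigma$ is \emph{strong}: for each $Z\to Y$, the projection $Z\times_YX\to X$ and $s$ are jointly extremally epimorphic. We shall use the following facts from \cite[5.4, 5.5, 5.6 and 5.10]{BM}.

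\begin{prop}\label{recall}
A $\Sigma$-protomodular category is $\Sigma$-Mal'tsev. If it is pointed and regular, then:
\begin{enumerate}
\item a $\Sigma$-special morphism with trivial kernel is a monomorphism;
\item a $\Sigma$-extension is the cokernel of its kernel;
\item if, in \eqref{square}, $f'$ is a $\Sigma$-extension and $f$, $y$, $K(x)$ are regular epimorphisms, then $x$ is a regular epimorphism and the square is a regular pushout.
\end{enumerate}
\end{prop}

By (3) and Lemma \ref{limits}(1), \emph{in a pointed regular $\Sigma$-protomodular category, a point-congruous class $\Sigma$ satisfies} (K).

\begin{exms}\label{basic}
\begin{enumerate}
\item A J\'onsson-Tarski variety is a pointed variety with a term $+$ such that $z+0=z=0+z$. A point $(f,s)$ is \emph{Schreier} (resp.\ \emph{weakly Schreier}) when each map $K[f]\to f^{-1}(b)$, $a\mapsto a+s(b)$, is bijective (resp.\ surjective). The variety is $\Sigma$-protomodular for both classes, and the first one is point-congruous \cite{MM, BM}. A morphism $f\colon X\to Y$ is special when $a\mapsto a+z$ is a bijection (resp.\ a surjection) $K[f]\to f^{-1}f(z)$ for every $z\in X$.
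\item Let $\TT$ be the variety with a constant $0$ and a ternary operation $\theta$ such that $\theta(0,0,z)=z$. Following \cite{ManM}, let $\Sigma_\theta$ consist of the points $(f,s)$ such that each $z$ has the form $\theta(a,a',sf(z))$ with $a,a'\in K[f]$. This class is pullback stable. Its points are generated by their kernel and their section, hence strong. A morphism $f$ is special when $f(z)=f(w)$ implies $w=\theta(a,a',z)$ for some $a,a'\in K[f]$.
\item Quandles form a $\Sigma$-Mal'tsev category for the point-congruous class of acupuncturing points \cite{Bq}. Here $f$ is special when, for every $z$, the map $w\mapsto z\lhd w$ is a bijection of $f^{-1}f(z)$.
\end{enumerate}
\end{exms}

\section{The regular context}\label{s3}

In this section $\EE$ is regular.

\subsection{Regular pushouts}

We start from a result of Bourn \cite[Section 2]{Bpart}: in a regular $\Sigma$-Mal'tsev category, a $\Sigma$-equivalence relation permutes with every reflexive relation on the same object.

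\begin{lma}\label{perm}
Let $\EE$ be $\Sigma$-Mal'tsev, and let \eqref{square} be a square of regular epimorphisms in which $f$ or $x$ is $\Sigma$-special. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the square is a regular pushout;
\item[(ii)] $R(x)$ is a regular epimorphism;
\item[(iii)] $R(f)$ is a regular epimorphism.
\end{itemize}
When $\EE$ is pointed, $K(x)$ is a regular epimorphism if and only if $K(f)$ is.
\end{lma}

\proof
Put $\alpha=R[x]$, $\beta=R[f]$ and $\delta=R[yf]$. Two subobjects coincide as soon as their inverse images along a regular epimorphism do. Along $f\times x$, the inverse images of the image of $\psi$ and of $P$ are $\beta\alpha$ and $\delta$. Along $x\times x$, those of the image of $R(x)$ and of $R[f']$ are $\alpha\beta\alpha$ and $\delta$. Along $f\times f$, those of the image of $R(f)$ and of $R[y]$ are $\beta\alpha\beta$ and $\delta$. Since $\alpha$ and $\beta$ permute, $\beta\alpha=\alpha\beta\alpha=\beta\alpha\beta$, and the three conditions are equivalent.

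In the pointed case, $x^{-1}(x(K[f]))$ and $f^{-1}(f(K[x]))$ are both the class of $0$ for $\alpha\beta=\beta\alpha$. Each of $K(x)$ and $K(f)$ is thus a regular epimorphism exactly when this class is $K[yf]$.
\endproof

\begin{prop}\label{push}
A point-congruous class $\Sigma$ satisfies {\rm (R)} if and only if, in every regular pushout \eqref{square} with $f$, $f'$ and $x$ $\Sigma$-special, $y$ is $\Sigma$-special.
\end{prop}

\proof
Assume (R). The morphism $\bar f$ is a $\Sigma$-extension, being a pullback of $f'$. Since $\bar f\psi=f$, Lemma \ref{limits}(1) shows that $\psi$ is a $\Sigma$-extension. From $\bar y\psi=x$ and (R), $\bar y$ is one too. By Lemma \ref{limits}(2), so is $y\bar f$. A second application of (R), to $\bar f$ and $y\bar f$, shows that $y$ is $\Sigma$-special. For the converse, take $f'=1$.
\endproof

\subsection{$2$-regularity and equi-consistency}

We recall the two other hypotheses of \cite{BM}. The class $\Sigma$ is \emph{$2$-regular} when the codomain of a regular epimorphism of $Pt\EE$ is in $\Sigma$ as soon as its domain and its kernel pair are.

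Now let $\EE$ be pointed. Let $(g,t)\colon X\splito Y$ be in $\Sigma$, let $R$ be a $\Sigma$-equivalence relation on $X$ and $S$ an equivalence relation on $Y$, and suppose that $(g,t)$ lifts to a point $R\splito S$. The class $\Sigma$ is \emph{equi-consistent} when, for all such data, $R\splito S$ is in $\Sigma$ as soon as its restriction $K[d_0^R]\splito K[d_0^S]$ is. Only the following case of this condition will matter.

\begin{defi}
The class $\Sigma$ is \emph{weakly equi-consistent} when, for every point $(g,t)\colon X\splito Y$ with $g$ $\Sigma$-special and every $\Sigma$-extension $p$ through which $g$ factors, the point $(gd_0^p,s_0^pt)\colon R[p]\splito Y$ is in $\Sigma$.
\end{defi}

This makes sense in any regular category. In the pointed case it follows from equi-consistency with $R=R[p]$ and $S$ discrete, because $K[d_0^p]\splito 0$ is a pullback of $(d_0^p,s_0^p)$.

\begin{prop}\label{compare}
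\begin{enumerate}
\item If $\Sigma$ is $2$-regular and satisfies {\rm (C)}, it satisfies {\rm (R)}.
\item If $\Sigma$ is $2$-regular and weakly equi-consistent, it satisfies {\rm (R)}.
\item If $\Sigma$ is point-congruous and satisfies {\rm (R)}, it is weakly equi-consistent.
\end{enumerate}
\end{prop}

\proof
For (1) and (2), let $f\colon X\to Y$ and $h=gf\colon X\to Z$ be $\Sigma$-extensions.

(1) The map $f$ induces a regular epimorphism of points $(d_0^h,s_0^h)\to(d_0^g,s_0^g)$. Its kernel pair is the point $R[hd_0^f]\splito R[f]$. Now $d_0^f$ is a pullback of $f$, so $hd_0^f$ is $\Sigma$-special by (C). By $2$-regularity, $(d_0^g,s_0^g)$ is in $\Sigma$.

(2) The morphism $p=1\times f\colon R[h]\to X\times_ZY$ is a $\Sigma$-extension, being a pullback of $f$. The split epimorphism $d_0^h$ is $\Sigma$-special, being a pullback of $h$, and it equals $\pi p$, where $\pi$ is the first projection. So $R[p]\splito X$ is in $\Sigma$. This point is the kernel pair of the regular epimorphism of points $(d_0^h,s_0^h)\to(\pi,(1,f))$ given by $p$ and $1_X$. By $2$-regularity, $(\pi,(1,f))$ is in $\Sigma$.

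This last point is the pullback of $(d_0^g,s_0^g)$ along $f$. The projection $(\pi,(1,f))\to(d_0^g,s_0^g)$ is a regular epimorphism of points, whose kernel pair is the pullback of $(\pi,(1,f))$ along $d_0^f$. By $2$-regularity again, $(d_0^g,s_0^g)$ is in $\Sigma$.

(3) Write $g=g'p$. By (R), $g'$ is $\Sigma$-special, so both $(g,t)$ and $(g',pt)$ are in $\Sigma$. The point $R[p]\splito Y$ is the kernel pair of the morphism between them given by $p$ and $1_Y$.
\endproof

\section{The denormalized $3\times 3$ lemma}\label{s4}

A fork $G\rightrightarrows X\to Y$ is \emph{exact} when it consists of a regular epimorphism and its kernel pair, and \emph{$\Sigma$-exact} when this regular epimorphism is moreover $\Sigma$-special. Consider a commutative diagram of reflexive graphs and forks
\begin{equation}\label{den}
\vcenter{\xymatrix@=22pt{
R[\phi] \ar@<2pt>[r] \ar@<-2pt>[r] \ar@<2pt>[d] \ar@<-2pt>[d] & R[f] \ar[r]^{R(x)} \ar@<2pt>[d] \ar@<-2pt>[d] & R[f'] \ar@<2pt>[d] \ar@<-2pt>[d]\\
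R[x] \ar@<2pt>[r] \ar@<-2pt>[r] \ar@{->>}[d]_{\phi} & X \ar@{->>}[r]^{x} \ar@{->>}[d]^{f} & X' \ar@{->>}[d]^{f'}\\
W \ar@<2pt>[r] \ar@<-2pt>[r] & Y \ar@{->>}[r]_{y} & Y'}}
\end{equation}
whose columns and middle row are exact. By \cite[Proposition 4.4]{BM}, if its lower right square is a regular pushout, the upper row is exact if and only if the lower one is.

\begin{theo}\label{denorm}
Let $\EE$ be a regular $\Sigma$-Mal'tsev category.
\begin{enumerate}
\item If $f$ or $x$ is $\Sigma$-special, the upper row of \eqref{den} is exact if and only if the lower one is.
\item If $x$ is $\Sigma$-special and $\Sigma$ is point-congruous and $2$-regular, the upper row is $\Sigma$-exact if and only if the lower one is.
\end{enumerate}
\end{theo}

\proof
(1) If the upper row is exact, $R(x)$ is a regular epimorphism. If the lower row is exact, $R(f)=\phi$ is a regular epimorphism. In both cases Lemma \ref{perm} gives a regular pushout.

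(2) By (1) we may suppose that both rows are exact. The arrow $R(x)$ is the kernel pair of $(f,f')\colon x\to y$ in the category of arrows, so it is $\Sigma$-special if $y$ is. The point $R[R(x)]\splito R[f]$ is the kernel pair of the regular epimorphism of points $(d_0^x,s_0^x)\to(d_0^y,s_0^y)$. So $y$ is $\Sigma$-special if $R(x)$ is.
\endproof

Assertion (2) removes the assumption on $f$ from \cite[Theorem 4.10]{BM}, and with it the asymmetry between the two directions of that theorem. In assertion (1), the other two sides of the square cannot replace $f$ or $x$, even together.

\begin{exm}
In $\TT$, let $X'=\{0,1,2\}$. Put $\theta(0,0,z)=z$, $\theta(0,1,z)=1$, $\theta(1,0,z)=\theta(1,1,z)=0$, and $\theta(a,a',z)=2$ when $a$ or $a'$ is $2$. Then $Y=\{0,1\}$ is a subalgebra of $X'$, and $X=\{(0,0),(1,1),(0,2),(1,2)\}$ is a subalgebra of $Y\times X'$. Let $f$ and $x$ be the projections, and $Y'=0$. Both $y$ and $f'$ are $\Sigma_\theta$-special. The map $R(f)$ is surjective, but $R(x)$ misses $(0,1)$. With $W=Y\times Y$, the lower row of \eqref{den} is exact and the upper one is not.
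\end{exm}

\section{The normalized $3\times 3$ lemma}\label{s5}

In this section $\EE$ is a pointed regular $\Sigma$-protomodular category.

\subsection{Preliminary observations}

A sequence of two morphisms is \emph{exact} when the first is the kernel of the second and the second is the cokernel of the first. It is \emph{$\Sigma$-exact} when the first is the kernel of the second and the second is a $\Sigma$-extension. By Proposition \ref{recall}(2), a $\Sigma$-exact sequence is exact.

\begin{defi}
The \emph{upper} (resp.\ \emph{middle}, \emph{lower}) \emph{lemma holds for $\Sigma$} when, in every commutative diagram \eqref{nine} with $\Sigma$-exact columns and $xk=0$, the upper (resp.\ middle, lower) row is $\Sigma$-exact as soon as the other two are.
\end{defi}

We first deal with ordinary exactness.

\begin{prop}\label{exact}
Suppose that the columns and the middle row of \eqref{nine} are exact, that $f$ or $x$ is $\Sigma$-special, and that $K(f)$ and $K(x)$ are $\Sigma$-special. Then the upper row is exact if and only if the lower one is.
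\end{prop}

\proof
The maps $f$, $x$ and $f'$ are regular epimorphisms, hence so is $y$.

Suppose that the lower row is exact. Then $\phi=K(f)$, so $K[\phi]=K[f]\cap K[x]$ is the kernel of $K(x)$. By Lemma \ref{perm}, $K(x)$ is a regular epimorphism. The upper row is therefore $\Sigma$-exact.

Suppose that the upper row is exact. Then $K[\phi]=K[f]\cap K[x]$, and $K(f)$ is a $\Sigma$-extension by Lemma \ref{perm}. Thus $\phi$ and $K(f)$ are two cokernels of $K[\phi]\to K[x]$, and $u$ is a kernel of $y$. Now let $hu=0$. Then $hfk=0$, so $hf=h'x$ for some $h'$. We get $h'k_{f'}K(x)=hfk_f=0$, so $h'k_{f'}=0$ and $h'=h''f'$ for some $h''$. Then $h''yf=hf$, whence $h''y=h$. Since $y$ is an epimorphism, it is the cokernel of $u$.
\endproof

\begin{coro}
Let $\Sigma$ be point-congruous, and suppose that the columns and the middle row of \eqref{nine} are exact. If $f$ and $f'$ are $\Sigma$-special, or if $x$ and $y$ are, the upper row is exact if and only if the lower one is.
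\end{coro}

\proof
Apply Lemma \ref{limits}(1) to $f=\bar f\psi$ or to $x=\bar y\psi$. It shows that $\psi$ is $\Sigma$-special, and hence so are its pullbacks $K(f)$ and $K(x)$.
\endproof

\begin{lma}\label{key}
Suppose that $\Sigma$ contains the isomorphisms and satisfies {\rm (K)}. Suppose that, in \eqref{nine}, $xk=0$ and the columns and two of the rows are $\Sigma$-exact. Then $\psi$ is a $\Sigma$-extension, the upper row is $\Sigma$-exact, and all the rows are exact.
\end{lma}

\proof
If the upper row is one of the two given rows, apply (K) to $f=\bar f\psi$. Here $\bar f$ is a pullback of $f'$, and the restriction of $\psi$ to the kernels is $K(x)$. Otherwise apply (K) to $x=\bar y\psi$. Here $\bar y$ is a pullback of $y$, and the restriction is $K(f)=\phi$. In both cases $\psi$ is a $\Sigma$-extension, and so are $K(f)$ and $K(x)$. If the middle row is one of the two given rows, Proposition \ref{exact} concludes the proof.

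Suppose that the two outer rows are given. Let $i\colon A\to K[x]$ be the factorization of $k$, so that $K(f)\,i=\phi$. Its restriction $K[\phi]\to K[f]\cap K[x]$ to the kernels is an isomorphism, by exactness of the upper row. By (K), $i$ is a $\Sigma$-extension. Its kernel is contained in $K[\phi]$, hence is trivial. By Proposition \ref{recall}(1), $i$ is an isomorphism, and $k$ is the kernel of $x$.

Finally, $x=\bar y\psi$ is a composite of two $\Sigma$-extensions. A morphism which vanishes on $K[x]$ vanishes on $K[\psi]$, so it factors through $\psi$. The factorization vanishes on $K[\bar y]$, because $K[x]\to K[\bar y]$ is a regular epimorphism, so it factors through $\bar y$. Hence the epimorphism $x$ is the cokernel of $k$.
\endproof

\subsection{The characterization theorems}

To prove necessity, we associate with two morphisms $f\colon X\to Y$ and $g\colon Y\to Z$ the diagram
\begin{equation}\label{noether}
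\vcenter{\xymatrix@=20pt{
K[f] \ar@{=}[r] \ar[d] & K[f] \ar[r] \ar[d] & 0 \ar[d]\\
K[gf] \ar[r] \ar[d] & X \ar[r]^{gf} \ar[d]^{f} & Z \ar@{=}[d]\\
K[g] \ar[r] & Y \ar[r]_{g} & Z.}}
\end{equation}
Suppose that $\Sigma$ contains the isomorphisms and that $f$ is a $\Sigma$-extension. Then the columns and the upper row are $\Sigma$-exact, since $K[gf]\to K[g]$ and $K[f]\to 0$ are pullbacks of $f$. So the lower lemma implies (R), and the middle lemma implies (C).

\begin{theo}\label{main}
Let $\EE$ be a pointed regular $\Sigma$-protomodular category with $\Sigma$ point-congruous. In a diagram \eqref{nine} with $\Sigma$-exact columns and $xk=0$, if two rows are $\Sigma$-exact, the third one is exact. Moreover:
\begin{enumerate}
\item the lower lemma holds for $\Sigma$ if and only if $\Sigma$ satisfies {\rm (R)};
\item the middle lemma holds for $\Sigma$ if and only if $\Sigma$ satisfies {\rm (C)}.
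\end{enumerate}
\end{theo}

\proof
The class $\Sigma$ satisfies (K), so the first assertion follows from Lemma \ref{key}. Necessity in (1) and (2) has just been proved.

Assume (R), and let the upper and middle rows be $\Sigma$-exact. By Lemma \ref{key}, the lower row is exact and the lower right square is a regular pushout. By Proposition \ref{push}, $y$ is $\Sigma$-special.

Assume (C), and let the outer rows be $\Sigma$-exact. By Lemma \ref{key}, the middle row is exact and $x=\bar y\psi$ is a composite of $\Sigma$-extensions, hence is one.
\endproof

With Proposition \ref{compare} we obtain the following statement. It contains \cite[Theorem 6.7]{BM}, and identifies the part of equi-consistency which is necessary.

\begin{coro}\label{weak}
Let $\Sigma$ be point-congruous and $2$-regular. The lower lemma holds for $\Sigma$ if and only if $\Sigma$ is weakly equi-consistent.
\end{coro}

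The full lemma can be characterized without point-congruousness.

\begin{theo}\label{general}
Let $\EE$ be a pointed regular $\Sigma$-protomodular category, where $\Sigma$ contains the isomorphisms.
\begin{enumerate}
\item The middle lemma holds if and only if $\Sigma$ satisfies {\rm (K)} and {\rm (C)}. It implies the upper lemma.
\item The three lemmas hold if and only if $\Sigma$ satisfies {\rm (K)}, {\rm (C)} and {\rm (R)}.
\item If $\Sigma$ is $2$-regular, the middle lemma implies the lower lemma.
\end{enumerate}
\end{theo}

\proof
(1) Assume the middle lemma. We know that (C) holds. Let $f$ and $g$ satisfy the hypotheses of (K), and transpose \eqref{noether}. The new columns are $\Sigma$-exact: for the first one, note that $K[f]\to 0$ is a pullback of the $\Sigma$-extension $K[gf]\to K[g]$. The new outer rows are $\Sigma$-exact too. So the new middle row is $\Sigma$-exact, and $f$ is a $\Sigma$-extension.

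Conversely, assume (K) and (C). Lemma \ref{key} gives the upper lemma. When the outer rows are $\Sigma$-exact, it also shows that the middle row is exact and that $x=\bar y\psi$ is a composite of $\Sigma$-extensions, hence is one.

(2) The conditions are necessary, by (1) and \eqref{noether}. If they hold, only the lower lemma remains to be proved. The lower row is exact by Lemma \ref{key}, the map $yf=f'x$ is a $\Sigma$-extension by (C), and $y$ is one by (R).

(3) This follows from (1), (2) and Proposition \ref{compare}(1).
\endproof

\section{J\'onsson-Tarski varieties}\label{s6}

\subsection{Positive results}

We work in a J\'onsson-Tarski variety. The weakly Schreier points need no condition at all.

\begin{prop}
The upper and lower lemmas hold for the class of weakly Schreier points.
\end{prop}

\proof
In both lemmas $f$ and $x$ are special. Let $a,a'\in K[x]$ with $f(a)=f(a')$, and write $a'=b+a$ with $b\in K[f]$. Applying $x$ gives $x(b)=0$. So $K(f)$ is special, and by symmetry so is $K(x)$. Proposition \ref{exact} gives the upper lemma, and the exactness of the lower row in the lower lemma.

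In the latter case the square is a regular pushout, by Proposition \ref{recall}(3). Two elements of $Y$ with the same image under $y$ can then be written $f(z)$ and $f(w)$ with $x(z)=x(w)$. We have $w=a+z$ with $a\in K[x]$, so $f(w)=f(a)+f(z)$ with $f(a)\in K[y]$. Thus $y$ is special.
\endproof

For the rest of this section, $\Sigma$ is the class of Schreier points. It is $2$-regular, by the argument given for monoids in \cite[Proposition 4.8]{BM}, which we recall. Let $(x,y)\colon(f,s)\to(f',s')$ be a regular epimorphism of points whose domain and kernel pair are Schreier. Define $q\colon X\to K[f]$ by $z=q(z)+sf(z)$. Decompositions in $R[x]$ are computed componentwise, so $q$ induces a map $q'\colon X'\to K[f']$ with $q'x=xq$ and $z'=q'(z')+s'f'(z')$. In particular $K[f']=x(K[f])$. Since $q'(x(a)+s'y(b))=xq(a+s(b))=x(a)$ for $a\in K[f]$, this decomposition is unique.

Given a $\Sigma$-extension $f\colon X\to Y$ and $a,z\in X$, consider the map
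\[ \rho_{a,z}\colon f^{-1}f(a)\to f^{-1}f(a+z),\qquad v\mapsto v+z. \]
It depends only on $f(a)$ and $z$.

\begin{lma}\label{rho}
For a surjection $g\colon Y\to Z$, any two of the following conditions imply the third:
\begin{itemize}
\item[(i)] $gf$ is $\Sigma$-special;
\item[(ii)] $g$ is $\Sigma$-special;
\item[(iii)] $\rho_{a,z}$ is bijective for all $a\in K[gf]$ and $z\in X$.
\end{itemize}
Condition {\rm (i)} alone implies that these maps $\rho_{a,z}$ are injective.
\end{lma}

\proof
Fix $z$. The map $-+z\colon K[gf]\to(gf)^{-1}gf(z)$ lies over the map $-+f(z)\colon K[g]\to g^{-1}gf(z)$, through the surjections induced by $f$. Its restrictions to the fibres are the maps $\rho_{a,z}$. If one of the first two maps is bijective, the other is bijective exactly when all these restrictions are; for the injectivity of the second map, one uses that the fibres are nonempty. The last assertion is clear.
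\endproof

\begin{theo}\label{JT}
Let $\Sigma$ be the class of Schreier points of a J\'onsson-Tarski variety.
\begin{enumerate}
\item The lower lemma holds for every diagram \eqref{nine} in which $K[\phi]$ is finite.
\item The three lemmas hold if $+$ satisfies the right Bol identity
\[ ((v+a)+z)+a=v+((a+z)+a). \]
\end{enumerate}
\end{theo}

\proof
(1) By Lemma \ref{key}, the lower row is exact and $\psi$ is a $\Sigma$-extension. All the fibres of $\psi$ are in bijection with its kernel $K[\phi]$, so an injection between two of them is a bijection. Lemma \ref{rho}, applied to $x=\bar y\psi$, shows that $\bar y$ is $\Sigma$-special. For $(b,c)\in P$, the translation by $(b,c)$ on $K[\bar y]\cong K[y]$ is the translation by $b$. Since $\bar f$ is surjective, $y$ is $\Sigma$-special.

(2) Let $f$ be a $\Sigma$-extension. Each $\rho_{0,z}$ is bijective, and the identity gives
\[ \rho_{a+z,a}\;\rho_{a,z}\;\rho_{0,a}=\rho_{0,(a+z)+a}. \]
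So $\rho_{a+z,a}\,\rho_{a,z}$ is bijective for all $a$ and $z$. It follows that all the maps $\rho$ are injective. Then $\rho_{a+z,a}$ is both injective and surjective, and $\rho_{a,z}$ is bijective. By Lemma \ref{rho}, (C) and (R) hold, and Theorem \ref{general} applies.
\endproof

Assertion (2) covers the associative case of \cite{MMS, MRV}. It also covers non-associative structures, such as the variety of unitary magmas generated by the octonions under multiplication.

\subsection{Two unitary magmas}

Let $M$ be a unitary magma, written multiplicatively. Let $e_0\neq e_1$ be elements of $M\setminus\{1\}$, and let $D\subseteq M\setminus\{1\}$ be such that $e_0n=e_1n$ for all $n\in D$. On $\widetilde M=\ZZ\times M$, put
\[ (c,m)+(d,n)=\begin{cases}(2c+i+d,\;mn)&\text{if $m=e_i$ and $n\in D$,}\\ (c+d,\;mn)&\text{otherwise.}\end{cases} \]
This is a unitary magma with unit $(0,1)$. Since $(c,1)+(d,n)=(c+d,n)$, the projection $p\colon\widetilde M\to M$ is a $\Sigma$-extension with kernel $\ZZ$.

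\begin{exm}\label{magma}
\emph{The lower and middle lemmas fail for unitary magmas.} Let $M=\{1,e_0,e_1,z_0,z_1\}$, where $\{1,e_0,e_1\}$ is a group of order $3$, $e_iz_j=z_{1-j}$, and $z_jm=z_j$ for all $m$. Take $D=\{z_0,z_1\}$. Let $g$ be the homomorphism onto the multiplicative monoid $\{1,0\}$ with $g^{-1}(0)=D$. Its fibres have $3$ and $2$ elements, so $g$ is not $\Sigma$-special.

However, $gp$ is $\Sigma$-special. Its kernel is the group $\ZZ\times\{1,e_0,e_1\}$, on which the translations by its own elements are bijective. The translation by $(d,z_j)$ is given by
\[ (c,1)\mapsto(c+d,z_j),\qquad (c,e_i)\mapsto(2c+i+d,z_{1-j}), \]
which is a bijection from this kernel onto $\ZZ\times D$. So (R) fails, and with it the lower lemma. The middle lemma fails by Theorem \ref{general}(3).

Hence equi-consistency cannot be deleted from \cite[Theorem 6.7]{BM}. The example also shows that finiteness is needed in Theorem \ref{JT}(1).
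\end{exm}

\begin{exm}\label{notequi}
\emph{Equi-consistency is not necessary.} Put $w(a,b)=((b+a)+(b+a))+a$, so that $w(a,b)=a$ whenever $b+a=0$. Let $\mathbb V$ be the variety of unitary magmas defined by
\[ (w(a,b)+w(c,d))+z=w(a,b)+(w(c,d)+z). \]
Let $f$ and $g$ be composable $\Sigma$-extensions in $\mathbb V$. Each element of $K[f]$ or $K[g]$ has a left inverse, so it is a value of $w$. Each element of $K[g]$ is thus of the form $f(a)$ with $a$ a value of $w$. For this $a$ and all $c\in K[f]$, we get $\rho_{a,z}(c+a)=c+(a+z)$, so $\rho_{a,z}$ is bijective. By Lemma \ref{rho}, (C) holds. By Theorem \ref{general}, the three lemmas hold in $\mathbb V$.

Let $N=\{1,e_0,e_1,\infty\}$ be the monoid in which any product of two elements other than $1$ is $\infty$. Let $E=\{1,\zeta\}$ with $\zeta^2=\zeta$. Let $M$ be the commutative monoid obtained from $N\times E$ by identifying $e_0\zeta$ with $e_1\zeta$, and take $D=\{\zeta\}$. We have $p(w(a,b))=p(b)^2p(a)^3$, which lies in the submonoid $\{1,\infty,\zeta,\infty\zeta\}$. So the four outer sums in the identity are computed as in the monoid $\ZZ\times M$, and $\widetilde M$ is in $\mathbb V$.

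The projection $g\colon\widetilde M\to E$, with the section $t(m)=(0,m)$, is a Schreier point. Indeed, the translation by $t(\zeta)$ is the bijection
\[ (c,1)\mapsto(c,\zeta),\qquad(c,\infty)\mapsto(c,\infty\zeta),\qquad(c,e_i)\mapsto(2c+i,e_0\zeta). \]
Take $R=R[p]$, and let $S$ be the discrete relation on $E$. The point $K[d_0^R]\splito 0$ is Schreier. But the $R$-related elements $(0,e_0\zeta)$ and $(1,e_0\zeta)$ have components $(0,e_0)$ and $(0,e_1)$ in $K[g]$, and these are not $R$-related. So $R\splito S$ is not Schreier, and $\Sigma$ is not equi-consistent in $\mathbb V$.
\end{exm}

\section{Remarks on the hypotheses}\label{s7}

Point-congruousness and $2$-regularity do not give (R) even in the category of groups, or in that of quandles.

\begin{exm}
In the category of groups, let $\Sigma$ consist of the points on whose kernel the squaring map is bijective. The $\Sigma$-special morphisms are those with such a kernel. The kernel functor on points preserves finite limits and regular epimorphisms, so $\Sigma$ is point-congruous. It is $2$-regular, because square roots pass to the quotient by a congruence which is closed under them.

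The following group illustrates a phenomenon familiar from the theory of groups with unique roots \cite{Baum}. Let $\tau>0$ be transcendental, $H=\{\tau^r: r\in\QQ\}$, and $G=\RR\rtimes H$, where $H$ acts by multiplication. Since $(v,h)^2=((1+h)v,h^2)$, squaring is bijective on $G$. It is also bijective on the $\QQ$-linear span $N\subseteq\RR$ of $H$, which is normal in $G$. The number $v=1/(1+\tau)$ is not in $N$, because $1+T^n$ is not a unit of $\QQ[T,T^{-1}]$ for $n\geq1$. So $(v,\tau)$ and $(0,\tau)$ are distinct modulo $N$, while their squares agree modulo $N$. Thus (R) fails for $G\to G/N\to 1$.

Now view each group as a quandle by $z\lhd w=wz^{-1}w$. We have $z\lhd(az)=a^2z$. By Example \ref{basic}(3), a group homomorphism is special for the acupuncturing points exactly when squaring is bijective on its kernel. So (R) fails for quandles too, and with it the property of regular pushouts in Proposition \ref{push}.
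\end{exm}

\begin{exm}
\emph{$2$-regularity cannot be deleted from \cite[Theorem 6.7]{BM}, nor from Theorem \ref{general}(3).} In the category of abelian groups, let $\Sigma$ consist of the points with torsion-free kernel. Torsion-free groups are closed under subgroups and extensions, so $\Sigma$ is point-congruous and equi-consistent, and satisfies (C). But (R) fails for $\ZZ\to\ZZ/2\to 0$. The middle lemma holds, and the lower one does not.

If we take instead the points whose kernel is annihilated by $2$, the class is point-congruous and (R) holds, while (C) fails for $\ZZ/4\to\ZZ/2\to0$. Now the lower lemma holds, and the middle one does not.
\end{exm}

\begin{exm}\label{cmon}
\emph{Point-congruousness cannot be deleted from \cite[Theorem 6.7]{BM}, nor from Theorem \ref{main}(1).} In the category of commutative monoids, let $\Sigma$ consist of the weakly Schreier points $(f,s)$ such that $K[f]$ is a group and $a+s(b)=s(b)$, with $a\in K[f]$, implies $2a=0$. This class is pullback stable. A morphism is $\Sigma$-special when its kernel is a group, its fibres are the orbits of this group, and all the stabilizers are annihilated by $2$.

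The class is $2$-regular. Let $(x,y)\colon(f,s)\to(f',s')$ be a regular epimorphism of points whose domain and kernel pair are in $\Sigma$. Then $(f',s')$ is weakly Schreier, and $K[f']=x(K[f])$ is a group. Suppose that $x(a)+s'y(b)=s'y(b)$, with $a\in K[f]$. The element $(a+s(b),s(b))$ of $R[x]$ can be written $(a_1+s(b),a_2+s(b))$, with $a_1,a_2\in K[f]$ and $x(a_1)=x(a_2)$. Then $2a=2a_1$ and $2a_2=0$, so $2x(a)=0$.

The class is equi-consistent. In the notation of Section \ref{s3}, the kernel of $R\splito S$ is a congruence on the group $K[g]$, hence a group, and the condition on stabilizers holds componentwise. The relation $R$ is the orbit relation of the group $N=\{n: 0Rn\}$, and $tg(N)\subseteq N$. Let $z'=n+z$ with $n\in N$. Write $z=a+tg(z)$ and $n=l+tg(n)$ with $a,l\in K[g]$. Then $l\in N$, and $(z,z')=(a,l+a)+(tg(z),tg(z'))$ with $(a,l+a)\in R$. So $R\splito S$ is in $\Sigma$. By Proposition \ref{compare}(2), $\Sigma$ satisfies (R).

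Yet the lower lemma fails. Let $G=\ZZ/4\times\ZZ/2$, and let $\chi\colon G\to\ZZ/2$ be the sum of the coordinates modulo $2$. Let $X=G\sqcup\ZZ/2$, where a sum with a term in the second part is computed there, after applying $\chi$. Let $x$ and $f$ be the quotients of $X$ by the actions of $A=\ZZ/4\times0$ and $B=0\times\ZZ/2$. Then $X'=\ZZ/2\sqcup\{\infty\}$ and $Y=\ZZ/4\sqcup\{\infty\}$, with $\infty$ absorbing. Take $Y'=\{0,\infty\}$, and let $\phi=K(f)$. Both $\phi$ and $K(x)$ are isomorphisms. The stabilizers for $x$, $f$ and $f'$ have order at most $2$, since $A\cap K[\chi]$ has order $2$ and $B\cap K[\chi]=0$. So the columns and the first two rows are $\Sigma$-exact. But the whole kernel $\ZZ/4$ of $y$ stabilizes $\infty$, and $y$ is not $\Sigma$-special.
\end{exm}

Without point-congruousness, even the first assertion of Theorem \ref{main} fails.

\begin{exm}
Make $(\ZZ/2)^2$ an algebra of $\TT$, with $\theta$ the sum of its three arguments. Let $X=\{0,a,a',b,c\}$, and let $\pi\colon X\to(\ZZ/2)^2$ send these elements to $(0,0)$, $(1,0)$, $(1,0)$, $(0,1)$, $(1,1)$. Lift $\theta$ along $\pi$, with $\theta(0,0,z)=z$. When this leaves the choice between $a$ and $a'$ for $\theta(m,n,z)$, choose $a'$ if $m=0$, or if $m,n\neq0$ and $z=a$; choose $a$ otherwise.

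For $m\neq0$, the map $\theta(m,m,-)$ exchanges $a$ and $a'$. Moreover $\theta(m,0,z)$ and $\theta(0,m,z)$ exhaust the fibre over $\pi(m)+\pi(z)$. It follows that the two components $f,x\colon X\to\ZZ/2$ of $\pi$ are $\Sigma_\theta$-extensions, with kernels $\{0,b\}$ and $A=\{0,a,a'\}$. Take $Y'=0$, $U=A$ and $\phi=1_A$. The columns and the first two rows of \eqref{nine} are $\Sigma_\theta$-exact. But $u(a)=u(a')$, so the lower row is not exact.
\end{exm}

In Example \ref{magma} the upper lemma holds and the lower one fails. The reverse can also happen, so these two lemmas are independent.

\begin{exm}
In the category of groups, let $\Sigma$ consist of the points whose action is trivial or whose kernel has no quotient isomorphic to $\ZZ\times\QQ$. A morphism is $\Sigma$-special when its kernel is central or has no such quotient. The class is closed under regular quotients in $Pt\EE$. The lower lemma therefore holds: the lower row is exact by the classical lemma, and $R(f)$ is surjective by Proposition \ref{recall}(3) and Lemma \ref{perm}.

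Let $X=\QQ^2\rtimes\ZZ$, where $n\cdot(a,b)=(a,b+na)$. Let $x\colon X\to\ZZ$ and $f\colon X\to\QQ/\ZZ$ be the quotients by $A=\QQ^2$ and by $B=(\ZZ\times\QQ)\rtimes\ZZ$. Take $Y'=0$ and $\phi=K(f)$. The maps $x$ and $f$ are $\Sigma$-special, because $A$ is divisible and the abelianization of $B$ is $\ZZ^2\times\QQ/\ZZ$. So are $y$, $f'$ and $\phi$, whose domains are abelian. But the kernel $\ZZ\times\QQ$ of $K(x)$ is not central in $B$, and the upper lemma fails.
\end{exm}

\end{document}
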